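\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=20mm,includehead,includefoot]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newcommand{\wt}{\widetilde}
\newcommand{\ul}{\underline}

\title{The middle levels theorem without trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct a Hamilton cycle through the middle two levels of the $(2n+1)$-dimensional hypercube, using only bracket matching and the lexicographic order of Dyck words.
\end{abstract}

\maketitle

The vertices of the \emph{middle levels graph}~$M_n$ are the bitstrings of length~$2n+1$ in which the number of~1s is~$n$ or~$n+1$.
Two of them are adjacent if they differ in exactly one position.

\begin{theorem}
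\label{thm:middle}
The graph~$M_n$ is Hamiltonian for every~$n\geq 1$.
\end{theorem}

This was conjectured by Havel~\cite{Hav83} and by Buck and Wiedemann~\cite{BW84}, and proved by M\"utze~\cite{Mut16}.
The proof was shortened in~\cite{GMN18}, and again in M\"utze's `book proof'~\cite{Mut24}.
The latter starts from a cycle factor, identifies its cycles with plane trees by means of cyclic shifts and a coprimality argument, finds disjoint places at which 6-cycles glue them together, and shows that these gluings connect every plane tree to the star.
We use the same factor and the same kind of 6-cycle, but we never determine the cycles of the factor, and we need no trees, cyclic shifts or coprimality.
Instead, we label the vertices by Dyck words so that gluing becomes the substitution $110\to 101$, at any position of the label.
The lexicographically smallest label on a cycle then tells us where to attach that cycle.

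\begin{proof}
We read 1s as opening brackets and 0s as closing brackets, and we match them in the usual way.
A \emph{Dyck word} is a possibly empty bitstring without unmatched bits, and $D_n$ is the set of Dyck words of length~$2n$.
Every bitstring arises in exactly one way from a string~$0^j1^k$, formed by its unmatched bits, by inserting Dyck words before, between and after these bits.
Let $\wt{w}$ be the bitstring~$w$ with all its unmatched bits complemented.

We begin by partitioning the vertices of~$M_n$ into paths, one for each~$x\in D_n$.
For $0\leq i\leq 2n$, cut~$x$ as $x=pq$ with $|p|=i$, and define
\[
a_i(x):=\wt{p}\,0\,\wt{q}\qquad\text{and}\qquad b_i(x):=\wt{p}\,1\,\wt{q}.
\]
\emph{This lists every vertex of~$M_n$ exactly once.}
Indeed, $pq$ is a Dyck word if and only if $p=u_0\,1u_1\cdots 1u_h$ and $q=v_h0\cdots v_10\,v_0$ for some $h\geq 0$ and Dyck words~$u_j,v_j$, and then for $c\in\{0,1\}$ we have
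\[
\wt{p}\,c\,\wt{q}=u_0\,0u_1\cdots 0u_h\;c\;v_h1\cdots v_11\,v_0.
\]
The right-hand side is the unique decomposition of an arbitrary bitstring with unmatched bits~$0^hc1^h$, and these are exactly the bitstrings whose numbers of~0s and~1s differ by one.

Clearly, $b_i(x)$ is adjacent to~$a_i(x)$.
Moreover, $a_i(x)$ is adjacent to~$b_{i+1}(x)$ for $i<2n$.
To check this, write $x=p\,1u0\,q$, where $u$ is a Dyck word and the $(i+1)$st bit of~$x$ is either the displayed~1 or the displayed~0.
In these two cases, the pair $\big(a_i(x),b_{i+1}(x)\big)$ equals
\[
(\wt{p}\,01u0\,\wt{q},\;\wt{p}\,01u1\,\wt{q})\qquad\text{or}\qquad(\wt{p}\,0u01\,\wt{q},\;\wt{p}\,1u01\,\wt{q}),
\]
respectively.
So the vertices of~$M_n$ are partitioned into the paths
\[
P(x):=\big(b_0(x),a_0(x),b_1(x),a_1(x),\ldots,b_{2n}(x),a_{2n}(x)\big),\qquad x\in D_n.
\]
For example, with the inserted bit underlined,
\[
P(1100)=(\ul{1}1100,\ul{0}1100,0\ul{1}101,0\ul{0}101,00\ul{1}11,00\ul{0}11,010\ul{1}1,010\ul{0}1,1100\ul{1},1100\ul{0}).
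\]

The path~$P(x)$ leads from~$1x$ to~$x0$.
Hence, for Dyck words~$u$ and~$v$, the last vertex~$1u0v0$ of~$P(1u0v)$ is adjacent to the first vertex~$1u1v0$ of~$P(u1v0)$.
Each word in~$D_n$ has exactly one decomposition of either form, so $1u0v\mapsto u1v0$ is a permutation of~$D_n$.
These edges therefore link our paths into a set~$F$ of disjoint cycles that cover all vertices of~$M_n$.
We call~$x$ a \emph{label} of the cycle that contains~$P(x)$.

Next we show how to visit a whole cycle of~$F$ by a detour from a single edge.
We call $a_i(x)b_{i+1}(x)$ a \emph{peak edge} if bits~$i+1$ and~$i+2$ of~$x$ are~$10$.
Suppose that a label~$x$ of~$C\in F$ contains~$110$.
Displaying also the~0 matched to the first of these bits, we can write
\[
x=p\,110u0\,q\qquad\text{and define}\qquad y:=p\,101u0\,q\in D_n,
\]
where $u$ is a Dyck word.
Let $i:=|p|$, and consider the peak edge $e:=a_i(y)b_{i+1}(y)$.
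The two vertices in each of the following rows are adjacent:
\begin{align*}
a_i(y)&=\wt{p}\,0101u0\,\wt{q}, & b_{i+3}(x)&=\wt{p}\,0101u1\,\wt{q},\\
b_{i+1}(x)&=\wt{p}\,0110u1\,\wt{q}, & a_{i+3}(x)&=\wt{p}\,0100u1\,\wt{q},\\
a_i(x)&=\wt{p}\,0110u0\,\wt{q}, & b_{i+1}(y)&=\wt{p}\,0111u0\,\wt{q}.
\end{align*}
If $y$ is not a label of~$C$, these three edges yield the following path between the ends of~$e$, which we call the \emph{detour through~$C$}; see Figure~\ref{fig:detour}.
Step from~$a_i(y)$ to~$b_{i+3}(x)$, follow~$C$ backwards to~$b_{i+1}(x)$, step to~$a_{i+3}(x)$, follow~$C$ forwards to~$a_i(x)$, and step to~$b_{i+1}(y)$.
The inner vertices of the detour are exactly the vertices of~$C$.
The only edges of~$C$ that it omits are $a_i(x)b_{i+1}(x)$ and $b_{i+3}(x)a_{i+3}(x)$, so \emph{it contains all peak edges of~$C$}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=22mm,y=12mm,font=\small]
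\node (v0) at (0,0) {$a_i(x)$};
\node (v1) at (1,0) {$b_{i+1}(x)$};
\node (v2) at (2,0) {$a_{i+1}(x)$};
\node (v3) at (3,0) {$b_{i+2}(x)$};
\node (v4) at (4,0) {$a_{i+2}(x)$};
\node (v5) at (5,0) {$b_{i+3}(x)$};
\node (v6) at (6,0) {$a_{i+3}(x)$};
\node (y0) at (5,-1) {$a_i(y)$};
\node (y1) at (0,-1) {$b_{i+1}(y)$};
\draw[very thick] (y0)--(v5)--(v4)--(v3)--(v2)--(v1);
\draw[very thick] (v1) to[bend left=16] (v6);
\draw[very thick] (v6)--(6,1.2)--node[above]{rest of $C$}(0,1.2)--(v0)--(y1);
\draw[dashed] (v0)--(v1);
\draw[dashed] (v5)--(v6);
\draw[dashed] (y0)--node[above]{$e$}(y1);
\end{tikzpicture}
\caption{The detour through~$C$ (solid) that replaces the peak edge~$e$.}
\label{fig:detour}
\end{figure}

Finally, order~$D_n$ lexicographically with $0<1$, and number the cycles of~$F$ as $C_1,\ldots,C_m$ so that their smallest labels satisfy $x_1<\cdots<x_m$.
The smallest word in~$D_n$ is $x_1=(10)^n$.
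Every other word in~$D_n$ contains~$11$ and ends with~$0$, so it contains~$110$.
For each $k\geq 2$, choose an occurrence of~$110$ in~$x_k$, and let $y_k$ and~$e_k$ be the resulting word and peak edge.
As $y_k<x_k$, the edge~$e_k$ lies on one of $C_1,\ldots,C_{k-1}$.
The edges $e_2,\ldots,e_m$ are distinct, because the end~$a_i(y_k)$ of~$e_k$ determines~$y_k$ and~$i$, and hence~$x_k$.

Start with the cycle~$C_1$, and for $k=2,\ldots,m$ in turn, replace~$e_k$ by the detour through~$C_k$.
By induction, before step~$k$ we have a single cycle on the vertices of $C_1,\ldots,C_{k-1}$ that contains all their peak edges other than $e_2,\ldots,e_{k-1}$.
In particular, it contains~$e_k$, so the step can be carried out, and the invariant is preserved since the detour contains all vertices and all peak edges of~$C_k$.
We end with a Hamilton cycle of~$M_n$.
\end{proof}

\section*{Acknowledgements}

The proof quotes no earlier result, but it owes several ingredients to earlier work.
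Bracket matching is the technique of Greene and Kleitman~\cite{GK76}.
The factor~$F$ is the union of two of the lexical matchings of Kierstead and Trotter~\cite{KT88}.
The permutation $1u0v\mapsto u1v0$ and the 6-cycle behind the detour are taken from~\cite{GMN18,Mut24}.
In those papers the substitution $110\to 101$ is called a pull, and it is applied inside the first subtree~\cite{GMN18} or at the start of the word~\cite{Mut24}.
Segments of length~$4n+2$ of the factor, and expressions similar to~$\wt{p}\,c\,\wt{q}$, occur in the analysis of flip sequences in~\cite{GMN18}.
What this note adds is the use of~$\wt{p}\,c\,\wt{q}$ as coordinates for the whole graph, and the insertion of the cycles at peak edges in lexicographic order.

\end{document}
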